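\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{aux}{Auxiliary lemma}
\newtheorem*{main}{Main theorem}
\newcommand{\bR}{\mathbf R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\mathbf x}

\title{Uniform asymptotics for 85\% of the coefficients of the moment
polynomials of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Conrey, Farmer, Keating, Rubinstein, and Snaith describes the
$2k$-th moment of the Riemann zeta function by a polynomial of degree $k^2$.
Hiary and Rubinstein found the asymptotic size of its first $k^\beta$
coefficients, for each $\beta<1$.

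We prove a uniform asymptotic formula for the first $0.85\,k^2$ coefficients.
For large $k$ they are all positive, and their exponential order is given in
closed form by Bessel functions. As an application, we find the size of the
polynomial at every $x\ge\frac12k\log k$. The asymptotics of the remaining
coefficients are left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Among the even moments of $\zeta(s)$ on the critical line, only the second and
the fourth are known asymptotically. Keating and Snaith \cite{KS} predicted the
leading term of the $2k$-th moment. Conrey, Farmer, Keating, Rubinstein, and
Snaith \cite{CFKRS1,CFKRS2} refined their prediction to
\[
 \int_0^T|\zeta(1/2+it)|^{2k}dt\sim\int_0^TP_k\Big(\log\frac t{2\pi}\Big)dt,
 \qquad P_k(x)=\sum_{r=0}^{k^2}c_r(k)\,x^{k^2-r}.
\]
The polynomial is defined by a residue at the origin,
\begin{equation}\label{eq:P}
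 P_k(x):=\frac{(-1)^k}{k!^2(2\pi i)^{2k}}\oint\!\cdots\!\oint
 \frac{R(z)\,\Delta^2(z_1,\ldots,z_{2k})\,e^{\frac x2\sum_{i\le k}(z_i-z_{k+i})}}
 {\prod_{i,j\le k}(z_i-z_{k+j})\prod_{i\le 2k}z_i^{2k}}\,dz .
\end{equation}
Here $\Delta$ is the Vandermonde determinant,
$R(z):=\prod_pA_p\prod_{i,j\le k}(z_i-z_{k+j})\zeta(1+z_i-z_{k+j})$, and
\[
 A_p:=\prod_{i,j\le k}(1-p^{-1-z_i+z_{k+j}})\int_0^{2\pi}\prod_{j\le k}
 \Big(1-\frac{e^{i\theta}}{p^{\frac12+z_j}}\Big)^{-1}
 \Big(1-\frac{e^{-i\theta}}{p^{\frac12-z_{k+j}}}\Big)^{-1}\frac{d\theta}{2\pi}.
\]
Define $a_k$ and $\tau_k$ by
$\log R(z)=\log a_k+\frac{\tau_k}2\sum_{i\le k}(z_i-z_{k+i})+\cdots$. The leading
coefficient is $c_0(k)=a_k\prod_{j=0}^{k-1}j!/(j+k)!$.

Hiary and Rubinstein \cite{HR} proved that $\tau_k\sim4k\log k$ and that, for
fixed $\beta<1$,
\begin{equation}\label{eq:HR}
 c_r(k)=\tau_k^r\binom{k^2}rc_0(k)\big[1+O(r^2/k^2)\big],\qquad 0\le r\le k^\beta .
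\end{equation}
They expected a corrected formula to hold much further. For the moment
polynomials of random unitary matrices, whose roots are known, they had already
treated all $r$ \cite{HR2}. Dehaye \cite{D} gave exact formulas for $c_r(k)$ in
terms of skew tableaux, and Rubinstein and Yamagishi \cite{RY} computed $P_k$
for $k\le13$.

\subsection{Results}

Let $I_0,I_1$ be the modified Bessel functions, and let
$E_1(t)=\int_t^\infty e^{-v}dv/v$. For $s>0$ put $q:=I_1(s)/I_0(s)$ and
\begin{equation}\label{eq:param}
\begin{gathered}
 u:=1-e^{-2s}(1+q)^2,\qquad y:=\frac{2e^{-s}}{sI_0(s)},\qquad \xi:=\frac{1-u}y,\\
 \cF:=E_1(2s)+\tfrac12e^{-2s}(1+q)(3+q).
\end{gathered}
\end{equation}
From $q'=1-q^2-q/s$ we get
\begin{equation}\label{eq:der}
 \frac{d\log y}{ds}=-1-q-\frac1s,\qquad
 \frac{d\log(1-u)}{d\log y}=\frac{2q}{1+q},\qquad \frac{d\cF}{d\log y}=1-u .
\end{equation}
So $u$ increases from $0$ to $1$, and we may use it as the variable. Define
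\begin{equation}\label{eq:Psi}
 \Psi(u):=\int_0^u\log\frac{2\xi(v)}v\,dv
 =u\log\frac2u-(1-u)\log\xi-\cF+\frac32-\gamma-\log4,
\end{equation}
where $\gamma$ is Euler's constant. The second equality follows from
\eqref{eq:der} and the limit $s\to0$. Near zero, $\Psi(u)=u^2/8+O(u^3)$.

\begin{main}
Let $k$ be sufficiently large, let $0\le r\le0.85\,k^2$, and put $u=r/k^2$. Then
\begin{equation}\label{eq:main}
 c_r(k)=\tau_k^r\binom{k^2}rc_0(k)\,e^{-k^2\Psi_k(u)+\Theta_k(u)}
 \left[1+O\Big(\frac{\log(r+1)}{k^2}\Big)\right].
\end{equation}
The real analytic functions $\Psi_k,\Theta_k$ are defined in \eqref{eq:Psik} from
a saddle point equation, and they satisfy
\begin{equation}\label{eq:main2}
 \Psi_k(u)=\Psi(u)+O(u^2/\log k),\qquad \Theta_k(u)=O(u).
\end{equation}
In particular $c_r(k)>0$. Moreover, for $r\ge1$,
\begin{equation}\label{eq:main3}
 \frac{c_r(k)}{c_{r-1}(k)}=\frac{(k^2-r+1)\,\tau_k}{2k^2\,\xi(u)}
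 \left[1+O\Big(\frac1{\log k}\Big)\right].
\end{equation}
The implied constants are absolute.
\end{main}

\noindent Remarks: 1) The theorem gives \eqref{eq:HR} for all $r\le k$. It also
shows that the ratio of $c_r(k)$ to the main term of \eqref{eq:HR} tends to
$e^{-t^2/8}$ when $r/k\to t$. 2) The natural conjecture is that the theorem holds
for $r\le(1-\epsilon)k^2$, for each $\epsilon>0$. We have neither proved nor
disproved this. The constant $0.85$ comes from the condition $s\le\sqrt2$, which
is used most heavily in lemma~\ref{lem:ineq}. The functions \eqref{eq:param}
have no singularity there.

Here is the plan of the proof. Following \cite{HR}, we remove half of the
variables from \eqref{eq:P}. What remains is a Coulomb gas of $k$ particles with
a complex weight. On the scale $1/\log k$, the primes up to $k^2$ contribute an
explicit two-body interaction. We find the saddle point of this gas in closed
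form, and construct a contour through it on which taking absolute values loses
only a power of $k$. Integration by parts then gives the ratio of consecutive
coefficients.

The last step is the method of loop equations, as used by Borot, Guionnet, and
Kozlowski \cite{BG,BGK}, and for complex potentials by Guionnet, Kozlowski, and
Little \cite{GKL}. Lemma~\ref{lem:szego} adapts an idea of Johansson \cite{J}.
Splitting the primes near $k^2$ goes back to \cite{CG,HR}.

\subsection{A numerical check and an application to the size of $P_k(x)$}

Put $L:=\tau_k/(2k)$ and
$\varepsilon_k:=k^2\big(1-c_2(k)/(\tau_k^2\binom{k^2}2c_0(k))\big)$.
Equations \eqref{eq:cr} and \eqref{eq:Rk} below give
$\varepsilon_k=\Psi''(0)+O(1/L)$, where $\Psi''(0)=1/4$. Table~1 of \cite{HR} is
consistent with this:
\begin{center}
\begin{tabular}{|c|ccccc|}\hline
$k$&10&20&30&40&50\\ \hline
$\varepsilon_k$&0.657&0.530&0.484&0.459&0.442\\
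$L(\varepsilon_k-1/4)$&1.35&1.31&1.28&1.26&1.25\\ \hline
\end{tabular}
\end{center}
In the study of large values of zeta one needs $P_k(\log T)$ with $k$ growing.
We can allow $k$ to be as large as $2\log T/\log\log T$.

\begin{cor}\label{cor}
Let $k$ be large and $x\ge\frac12k\log k$. Define $s$ by $y=2x/\tau_k$. Then
$P_k(x)>0$ and, uniformly in $x$,
\[
 \log P_k(x)=\log a_k+k^2(\log L+\gamma+\cF)+O(k^2/\log k).
\]
\end{cor}

Since $\log a_k=-k^2\log(2e^\gamma\log k)+o(k^2)$ by \cite{CG}, it follows that
$\log P_k(x)=k^2(\cF+o(1))$.

\section{Proof of the main theorem}

From now on $k$ is large, $N:=k^2$, and $u_0:=0.85$. The letters $c,C$ denote
positive absolute constants. Let $X_\rho$ be the space of complex sequences
$m=(m_j)_{j\ge1}$ with $\|m\|_\rho:=\sum|m_j|\rho^{-j}<\infty$. For
$z\in\mathbb C^k$ put $m_j(z):=\frac1k\sum_iz_i^j$, and for a function $\varphi$
of $m$ put
\[
 [\varphi]:=\frac{(-1)^{\binom k2}}{k!\,(2\pi i)^k}\oint\!\cdots\!\oint
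 \varphi(m(z))\,\frac{\Delta^2(z_1,\ldots,z_k)}{\prod_iz_i^{2k}}\,dz .
\]
Write $\partial_j=\partial/\partial m_j$ and
$D_n:=\sum_jj\,m_{j+n}\partial_j$.

\begin{proof}[Proof of the main theorem]
We use three facts from later sections.
\begin{itemize}
\item The reduction (\S\ref{sec:red}). There is a holomorphic function $\bR(m)$
such that
\begin{equation}\label{eq:cr}
 c_r(k)=a_kL^N\frac{(k/L)^{N-r}}{(N-r)!}\,Z_r,\qquad Z_r:=[m_1^{N-r}\bR].
\end{equation}
Put $\cR_k:=N^{-1}\log\bR$. For $n\ge1$ define
\begin{equation}\label{eq:L}
\begin{aligned}
 \cL_1&:=D_0\cR_k-u,&\cD_1\varphi&:=D_0\varphi,\\
 \cL_{n+1}&:=(1-u)m_{n+1}+m_1\Big(\sum_{i=1}^{n-1}m_im_{n-i}+D_n\cR_k\Big),
 &\cD_{n+1}\varphi&:=D_n(m_1\varphi).
\end{aligned}
\end{equation}
For $u=r/N$, all $j$, and all polynomials $\varphi$, we have the loop equations
\begin{equation}\label{eq:loop}
 \big[m_1^{N-r}\bR\,(\cL_j\varphi+N^{-1}\cD_j\varphi)\big]=0 .
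\end{equation}
Here $\bR D_n\cR_k$ means $N^{-1}D_n\bR$, so zeros of $\bR$ do no harm.

\item The saddle point (\S\ref{sec:arith} and \S\ref{sec:saddle}). The system
$\cL=0$ has a solution $\bar m(u)\in X_{3/2}$, which is real for real $u$, and is
holomorphic and bounded on a fixed complex neighborhood of $[0,u_0]$. For
$1.5\le\rho\le1.7$, the map $\cL$ is holomorphic and bounded from a ball of fixed
radius about $\bar m$ in $X_\rho$ into $X_\rho$. Its derivative $\Lambda$ at
$\bar m$ has a uniformly bounded inverse. Further, $\bar m(0)=0$ and
\begin{equation}\label{eq:xik}
 \xi_k(u):=\bar m_1(u)=\xi(u)+O(u^2/L).
\end{equation}

\item The upper bound (\S\ref{sec:contour}). Let $1/N\le u\le u_0$. Put
\[
 \cS_k(u):=\tfrac12-\log4-\int_0^u\log\xi_k(v)\,dv,\qquad
 \bR^\sharp(m):=\sup_{\|m'-m\|_2\le1/N}|\bR(m')| .
\]
There is a complex measure $\varpi$ on the polydisc $|z_i|\le1.42$ such that
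$[\varphi]=\int\varphi\,d\varpi$ whenever $\varphi(m(z))$ is holomorphic there,
and
\begin{equation}\label{eq:apriori}
 \int\bR^\sharp\,\big(\xi_k\,e^{|m_1|/\xi_k-1}\big)^{N(1-u)}
 e^{cN\|m-\bar m\|_{3/2}^2}\,|d\varpi|\le k^Ce^{N\cS_k(u)} .
\end{equation}
Notice that $|m_1|\le\xi_ke^{|m_1|/\xi_k-1}$.
\end{itemize}

Put $\bx:=m-\bar m$. Evaluating everything at $\bar m(u)$, define
\begin{equation}\label{eq:b}
 \Sigma:=-(\Lambda^{-1}\otimes1)(\cD_j\bx_l)_{j,l},\qquad
 b_k(u):=-\Big(\Lambda^{-1}\big(\tfrac12\cL''(\Sigma)+(\cD_j1)_j\big)\Big)_1 .
\end{equation}
The function $b_k$ is holomorphic and bounded near $[0,u_0]$. It vanishes at $0$
because $\bar m(0)=0$. The functions in the theorem are
\begin{equation}\label{eq:Psik}
 \Psi_k(u):=\int_0^u\log\frac{2\xi_k(v)}v\,dv,\qquad
 \Theta_k(u):=-\frac12\log\frac{2\xi_k(u)}u-\int_0^u\frac{b_k(v)}{\xi_k(v)}\,dv .
\end{equation}
Since $\xi\asymp u$ and $\xi=u/2+O(u^2)$, \eqref{eq:main2} follows from
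\eqref{eq:xik}.

We claim that, for $1\le r\le u_0N$, we have $Z_r>0$ and
\begin{equation}\label{eq:ratio}
 Z_{r-1}/Z_r=\xi_k(r/N)+b_k(r/N)/N+O(N^{-2}).
\end{equation}
The formula for $c_0(k)$ and the asymptotics of the Barnes $G$-function give
$\log Z_0=N(\frac12-\log4)+O(\log k)$. If the claim holds for the indices below
$r$, then multiplying the ratios gives $Z_{r-1}\ge k^{-C}e^{N\cS_k(r/N)}$. The
error terms in \eqref{eq:ratio} contribute a factor $1+o(1)$ in all, so $C$ does
not depend on their implied constant. Now apply the auxiliary lemma below with
$A=C+6$. Its last term is $O(N^{-3}Z_{r-1})$, and the claim follows for $r$.

By \eqref{eq:cr},
\[
 \frac{c_r(k)}{\tau_k^r\binom Nrc_0(k)}=\prod_{j=1}^r\frac{j/N}{2Z_{j-1}/Z_j}.
\]
Insert \eqref{eq:ratio}, whose relative error at the index $j$ is $O(1/(jN))$.
Take logarithms and apply the trapezoidal rule. This gives \eqref{eq:main}. The
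last factor of the product alone gives \eqref{eq:main3}.
\end{proof}

\begin{aux}
For every fixed $A$, and $1\le r\le u_0N$, $u=r/N$,
\[
 Z_{r-1}=\big(\xi_k(u)+b_k(u)/N+O_A(N^{-2})\big)Z_r+O_A\big(k^{-A}e^{N\cS_k(u)}\big).
\]
\end{aux}

\begin{proof}
Call a term negligible if it is $O_A(k^{-A}e^{N\cS_k})$. Fix a small $\epsilon>0$.
Let $\langle\varphi\rangle$ be the integral of $\varphi\,m_1^{N-r}\bR\,d\varpi$
over $\|\bx\|_{3/2}\le\epsilon$. Consider the tensors
$Y_n:=\langle\bx^{\otimes n}\rangle$, with the norms
\[
 \|Y_n\|_\rho:=\sum_{j_1,\ldots,j_n}|\langle\bx_{j_1}\cdots\bx_{j_n}\rangle|\,
 \rho^{-j_1-\cdots-j_n}.
\]
By \eqref{eq:apriori}, any integrand of size $O(\|\bx\|_{3/2}^n)$ contributes
$O_n(k^{C-n}e^{N\cS_k})$. This is negligible for $n\ge n_0(A)$. The region
$\|\bx\|_{3/2}>\epsilon$ is negligible as well. This remains true for the terms of
\eqref{eq:loop} involving derivatives of $\bR$, since
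$|\partial_j\bR|\le N2^{-j}\bR^\sharp$ by Cauchy's estimate.

Use \eqref{eq:loop} with $\varphi=\bx^{\otimes(n-1)}$, and expand $\cL$ about
$\bar m$. Up to negligible terms,
\begin{equation}\label{eq:hier}
 (\Lambda\otimes1)Y_n=-\sum_{2\le l\le n_0}\frac{(\cL^{(l)}\otimes1)Y_{n+l-1}}{l!}
 -\frac1N\big\langle\cD\,\bx^{\otimes(n-1)}\big\rangle .
\end{equation}
Bounded multilinear maps on weighted $\ell^1$ spaces are bounded on these tensor
spaces. The last bracket is linear in $Y_{n-2},Y_{n-1},Y_n$, where $Y_{-1}:=0$.
Its coefficients grow polynomially in the indices, which is absorbed by
decreasing $\rho$. Hence for $1.5\le\rho'<\rho\le1.7$, up to negligible terms,
\[
 \|Y_n\|_\rho\ll_{A,\rho,\rho'}\sum_{n<l<n+n_0}\|Y_l\|_{\rho'}
 +\frac1N\sum_{l=n-2}^n\|Y_l\|_{\rho'} .
\]
Iterate this inequality. Each step either raises $n$, or gains a factor $1/N$ and
lowers $n$ by at most $2$. Stop when $n=0$, or $n\ge n_0$, or $n_0$ factors $1/N$
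have been gained. This takes $O_A(1)$ steps, and the last two cases are
negligible. So, up to negligible terms,
$\|Y_n\|_{1.6}\ll_AN^{-\lceil n/2\rceil}|Y_0|$.

Now \eqref{eq:hier} with $n=2$ gives $Y_2=(\Sigma/N+O_A(N^{-2}))Y_0$. With $n=1$
it then gives $\langle\bx_1\rangle=(b_k/N+O_A(N^{-2}))Y_0$. Finally, $Z_r=Y_0$ and
$Z_{r-1}=\xi_kY_0+\langle\bx_1\rangle$. All four relations hold up to negligible
terms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:cr}, $c_r(k)x^{N-r}=a_kL^NZ_r(Ny)^{N-r}/(N-r)!$. Let $y_r,\cF_r$ be
the values of \eqref{eq:param} at $u=r/N$. By \eqref{eq:Psi} and \eqref{eq:xik},
$\cS_k=\gamma+\cF+(1-u)(\log\xi-1)+O(1/L)$. So for $r\le u_0N$ the $r$-th term is
\[
 a_kL^N\exp\big(N(\gamma+\cF_r)+(N-r)\log(y/y_r)+O(N/L)\big).
\]
By \eqref{eq:der}, the main part of the exponent is largest where $y_r=y$. This
point is in the range, because $y\ge\frac14-o(1)$ while $y_r<0.23$ at $r=u_0N$.
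Rounding $r$ down to an integer changes the exponent by $O(1)$.

For $r>u_0N$, put $\bar y:=(1-u_0)/\xi_k(u_0)<y$. Then
\[
 \frac{(Ny|m_1|)^{N-r}}{(N-r)!}\le(y/\bar y)^{N(1-u_0)}e^{N\bar y|m_1|}.
\]
By \eqref{eq:apriori} at $u_0$, each such term is at most $k^C$ times the term
with $r=\lfloor u_0N\rfloor$ in absolute value. That term is exponentially
smaller than the largest one.
\end{proof}

\section{The reduction to $k$ variables}\label{sec:red}

For $m\in X_2$ put
\[
 \alpha(t):=1+\sum_{j\ge1}m_j\frac{(-t)^j}{j!},\qquad\beta(t):=2-\alpha(-t),\qquad
 t_p:=\frac{\log p}L .
\]
Write $\log(z\zeta(1+z))=\sum_{n\ge1} d_nz^n$, and define
\begin{align}
 T_p(m)&:=\int_0^{2\pi}\exp\Big(k\sum_{n\ge1}
 \frac{\alpha(nt_p)e^{in\theta}+\beta(nt_p)e^{-in\theta}}{np^{n/2}}\Big)\frac{d\theta}{2\pi},
 \nonumber\\
 a_k\bR(m)&:=\exp\Big(N\sum_{n\ge1}\frac{d_n(\alpha\beta)^{(n)}(0)}{(-L)^n}\Big)
 \prod_pT_p(m)\exp\Big(-N\sum_{n\ge1}\frac{(\alpha\beta)(nt_p)}{np^n}\Big).\label{eq:bR}
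\end{align}
Convergence is shown in the next section.

\begin{lem}
The identities \eqref{eq:cr} and \eqref{eq:loop} hold.
\end{lem}

\begin{proof}
The right side of \eqref{eq:bR} equals $R(z)$ if we put
$\frac1k\sum_{i\le k}e^{-tLz_i}$ for $\alpha(t)$ and
$\frac1k\sum_{i\le k}e^{tLz_{k+i}}$ for $\beta(t)$. By \cite[Lemma 3.2]{HR}, a
holomorphic factor in \eqref{eq:P} that is symmetric in all $2k$ variables may be
replaced by its value at $0$. So in the Taylor series of $R$ and of the
exponential we may replace each $\sum_iz_{k+i}^j$, $j\ge1$, by $-\sum_iz_i^j$.
This turns their product into $a_k\bR(m(Lz))e^{x\sum_{i\le k}z_i}$.

By \cite[Lemma 3.4]{HR}, for a function of $z_1,\ldots,z_k$ alone the $2k$-fold
residue equals the $k$-fold residue defining $[\,\cdot\,]$. Rescaling $z$ gives
$P_k(x)=a_kL^N[e^{xkm_1/L}\bR]$, which is \eqref{eq:cr}.

The vector field $\sum_iz_i^{n+1}\partial/\partial z_i$ acts on functions of $m$
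as $D_n$. Its divergence with respect to $\Delta^2\prod z_i^{-2k}dz$ is $-N$ for
$n=0$, and $N\sum_{i=1}^{n-1}m_im_{n-i}$ for $n\ge1$. Integrate by parts against
$m_1^{N-r}\bR\varphi$ for $n=0$, and against $m_1^{N-r+1}\bR\varphi$ for $n\ge1$.
This gives \eqref{eq:loop}.
\end{proof}

\section{The arithmetic factor}\label{sec:arith}

The limit of $\cR_k$ is the quadratic function
\[
 \cR(m):=\int_0^1\big(1-\alpha(t)\beta(t)\big)\frac{dt}t .
\]

\begin{thm}\label{thm:arith}
We have $L=2\log k+O(1)$. On any fixed ball about $0$ in $X_2$, the function
$\bR$ is holomorphic, and $\log|\bR|\le N\,\Re\cR+O(N/L)$. If $m^\circ$ is a real
point of the ball with $\alpha=\beta\ge1/3$ on $[0,1]$, then $\bR\neq0$ and
\begin{equation}\label{eq:Rk}
 \cR_k(m)=\cR(m)+O(1/L)\qquad\text{for }\|m-m^\circ\|_2\le\epsilon .
\end{equation}
The logarithm is the one that is real at $m^\circ$. The implied constants and
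$\epsilon>0$ depend only on the ball.
\end{thm}

\begin{proof}
First let $L$ be any number of the form $2\log k+O(1)$. On the ball,
$\alpha,\beta$ and their first two derivatives are $O(e^{2|t|})$. The first
exponent in \eqref{eq:bR} is $O(N/L)$.

Put $\epsilon_p:=p^{-1/2+2/L}\le3/4$, so that
$(k\epsilon_p)^2\asymp(N/p)^{1-4/L}$. Let $C_0$ be large. For $p>C_0N$, expanding
the exponential gives $T_p=1+N(\alpha\beta)(t_p)/p+O((k\epsilon_p)^4)$. So the
local factor in \eqref{eq:bR} has logarithm $O((N/p)^{3/2})$. These logarithms
sum to $O(N/L)$.

For $p\le C_0N$ we have $\epsilon_p\ll p^{-1/2}$. Hence
$\log|T_p|\le O(k/\sqrt p)$, which also sums to $O(N/L)$. Mertens' estimate
$\sum_{p\le v}\log p/p=\log v+O(1)$ and partial summation give
\[
 \sum_{p\le C_0N}\sum_{n\ge1}\frac{1-(\alpha\beta)(nt_p)}{np^n}=\cR(m)+O(1/L).
\]
Divide \eqref{eq:bR} by its value $a_k$ at $m=0$, and use $T_p(0)\ge1$. We get
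\begin{equation}\label{eq:split}
 \bR(m)=e^{N\cR(m)+O(N/L)}\prod_{p\le C_0N}T_p(m),
\end{equation}
with a holomorphic error term. This proves the upper bound.

Next we show that $T_p\ne0$ near $m^\circ$. Write the integrand of $T_p$ as
$e^{\kappa h(\theta)}$, with $\kappa=k/\sqrt p$. For $|\Im\theta|\le1/10$,
\[
 h(\theta)=a\sum_{n\ge1}\frac{b^{n-1}\cos n\theta}n+O(\epsilon+1/L),\qquad
 a=2\alpha^\circ(t_p)\asymp1,\quad b=p^{-1/2},
\]
where $\alpha^\circ$ belongs to $m^\circ$. The main terms lie in a compact family
of real functions, each with a unique and nondegenerate maximum on the circle, at
$0$. So for small $\epsilon$, $h$ has a critical point $\theta_0$ near $0$, and
$\Re(h(\theta_0)-h(\theta_0+\theta))\gg\theta^2$ for $\theta\in[-\pi,\pi]$.
Laplace's method on this shifted interval gives $T_p\neq0$ for
$\kappa\ge\kappa_0$, with $\kappa_0$ independent of $\epsilon$. For
$\kappa\le\kappa_0$, the integrand has positive real part once $\epsilon$ is
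small enough.

At $m^\circ$ we have $T_p\ge1$ by Jensen's inequality, so \eqref{eq:split} gives
\eqref{eq:Rk} there. The upper bound and the Borel--Carath\'eodory inequality
extend it to a ball of half the radius.

Finally, take $L=2\log k$ and $m^\circ=0$. Then
$\tau_k/(2k\log k)=\partial_1\cR_k(0)=2+O(1/\log k)$. Hence $L=\tau_k/(2k)$ has
the required form. For this choice, $\partial_1\cR_k(0)=2$ exactly.
\end{proof}

\section{The saddle point}\label{sec:saddle}

For $m_1\ne0$ put
\[
 W(z):=\sum_{j\ge1}\frac{m_j}{z^{j+1}},\qquad
 g(z):=\frac{1-u}{m_1}z+\sum_{j\ge1}\partial_j\cR_k(m)\,z^j,\qquad H:=2W+g'.
\]
Let $\{\cdot\}$ denote the part of a Laurent series with exponents $\le-2$. The
system $\cL=0$ says that $\{W^2+g'W\}=z^{-2}$, that is,
\begin{equation}\label{eq:H}
 \{H^2\}=4z^{-2}.
\end{equation}

\subsection{The limiting system}

In this subsection $\cR_k$ is replaced by $\cR$. If the even entries of $m$
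vanish, we write $f:=\alpha=\beta$. In that case $f(t)+f(-t)=2$ and
\begin{equation}\label{eq:g}
 g(z)=\frac{1-u}{m_1}z+2\int_0^1f(t)\sinh(tz)\frac{dt}t .
\end{equation}
At $s=\sqrt2$ we have $I_0=1.56608\ldots$ and $I_1=0.89924\ldots$, so
$u=0.8535\ldots$ and $\xi=0.6671\ldots$. Thus $u\le u_0$ implies $s<\sqrt2$. In
this range $s(1-q)\le1$, so \eqref{eq:der} gives $0<d\log\xi/ds\le2/s$. Therefore
\begin{equation}\label{eq:xib}
 0.3335\,s^2\le\xi\le0.668 .
\end{equation}

\begin{lem}\label{lem:limit}
For $0\le u\le u_0$ the limiting system has a real solution $m^*(u)\in X_{3/2}$,
continuous in $u$, with $m^*(0)=0$ and $m_1^*=\xi$. Its even entries vanish, and
$0.38\le f\le1$ on $[0,1]$. For $u>0$,
\begin{equation}\label{eq:HM}
 H(z)=\frac2s\sqrt{1+s^2/z^2}\;M(z),
\end{equation}
where $M$ is even, real, and entire, and $M(0)=1$. Moreover,
\begin{equation}\label{eq:M}
 |M-1|\le0.9\ \ (|z|\le1.7);\qquad
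 |M-1|\le0.6,\quad\Re\frac{dM}{d(z^2)}\ge0\ \ (|z|\le s).
\end{equation}
\end{lem}

\begin{proof}
Let $w=\sqrt{z^2+s^2}$, with $w(0)=s$, and define
\[
 \phi(z):=\frac{e^{-s}}s\Big(w\cosh w+s\sinh w
 +z\int_0^z(sq\cosh w-w\sinh w)\frac{dz}w\Big).
\]
At $z=\pm is$ the integral equals $\pm\frac{\pi i}2s(qI_0-I_1)=0$. So
$M:=s\phi/w$ is even and entire, with $M(0)=1$. Differentiation gives
\begin{equation}\label{eq:Y}
 \Big(\frac\phi z\Big)'=\frac{e^{-s}}w\Big((1+q)\cosh w-\frac{w\sinh w+s\cosh w}{z^2}\Big)
 =\frac{Y(w)-Y(-w)}2,
\end{equation}
where $Y(w):=w^{-1}e^{w-s}\big(1+q-\frac1{w-s}\big)$.

Take a path from $-is$ to $is$ that passes to the right of $0$. On it put
$d\sigma:=\phi(z)\,dz/(\pi iz)$, and let $m_j^*:=\int z^jd\sigma$. Moving the path
to the imaginary axis shows that $\sigma$ has mass $1$, that its even moments
vanish, and that
\begin{equation}\label{eq:f}
 f(t)=\int e^{-tz}d\sigma=1-\frac1\pi\int_{-s}^s\frac{\sin t\theta}\theta\,\phi(i\theta)\,d\theta .
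\end{equation}
The function \eqref{eq:Y} is positive on $(0,is)$, and $\phi(is)=0$. Hence
$\phi(i\theta)>0$ for $|\theta|<s$. Integrating by parts, and using \eqref{eq:Y}
and the usual integrals for $I_0$ and $I_1$, we get
\[
 m_1^*=\frac1\pi\int_{-s}^s\phi(i\theta)\,d\theta
 =\frac{se^{-s}}2\big((1+q)I_1+I_1+I_0\big)=\xi .
\]
It follows also that $|m_j^*|\le\xi s^{j-1}$.

Let $\tilde w\sim z$ be the branch of $w$ cut along the path, so that
$\tilde w(0)=-s$. Put
\[
 \Phi_+(z):=\int\frac{e^{z-z'}}{z-z'}\,d\sigma(z'),\qquad
 \Phi_-(z):=\int\frac{e^{z'-z}}{z-z'}\,d\sigma(z')-\frac{2e^{-z}}z .
\]
We claim that $\Phi_\pm'=\pm Y(\pm\tilde w)$. Both sides jump by $2(\phi/z)'$
across the path, and both are $O(1/|w|)$ at its ends. They have the same polar
part at $0$, namely $0$ for $\Phi_+'$ and $2/z^2$ for $\Phi_-'$. After
multiplication by $e^{\mp z}$, both vanish at infinity. Liouville's theorem
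proves the claim. Letting $z\to\infty$ in it gives
$f(1)=e^{-s}(1+q)=\sqrt{1-u}$. Since $s<\pi/2$, \eqref{eq:f} shows that $f$
decreases on $[0,1]$. This proves the bounds on $f$.

From the definitions, $\Phi_++\Phi_-=2W+2\int_0^1f(t)\cosh(tz)\,dt$. By the claim,
this function has the same derivative as $2\tilde wM/(sz)$. So \eqref{eq:HM}, and
hence \eqref{eq:H}, holds if $(1-u)/m_1$ is replaced in $g$ by a suitable
constant $y'$. The coefficient of $z^{-2}$ in \eqref{eq:H} gives
$y'm_1+1-f(1)^2=1$. Thus $y'=(1-u)/m_1$, as required.

By \eqref{eq:HM}, $M-1$ consists of the positive powers of $z$ in
$\frac s2(1+s^2/z^2)^{-1/2}g'$. Put $f_n:=\int_0^1f(t)t^ndt$. For $n\ge1$ the
coefficient of $z^{2n}$ in $M$ is
\begin{equation}\label{eq:Mn}
 M_{2n}=s\sum_{l\ge0}\binom{-1/2}ls^{2l}\frac{f_{2n+2l}}{(2n+2l)!}.
\end{equation}
This series alternates, with decreasing terms. So $0<M_{2n}\le sf_2/(2n)!$ and
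$M_2\ge\frac{11}{24}sf_2$, where $\frac18\le f_2\le\frac13$. Hence
$|M-1|\le\frac s3(\cosh|z|-1)$, which is below $0.87$ and $0.56$ on the two
discs. Also $\Re\,dM/d(z^2)\ge sf_2(\frac{11}{24}-0.19)$ for $|z|\le\sqrt2$.
\end{proof}

\begin{lem}\label{lem:inv}
For $0\le u\le u_0$ and $1.5\le\rho\le1.7$, the derivative of the limiting map
$\cL$ at $m^*(u)$ is invertible on $X_\rho$.
\end{lem}

\begin{proof}
At $u=0$ the derivative is triangular, and differs from the identity only in the
first row, whose diagonal entry is $2$. Let $u>0$. Up to the factors $m_1$ in
\eqref{eq:L}, the derivative is $\dot W\mapsto\{H\dot W\}+\{W\dot g'\}$, where dots
denote variations. By \eqref{eq:HM} and \eqref{eq:M}, the first operator has the
bounded inverse $\varphi\mapsto\frac s2(1+s^2/z^2)^{-1/2}\{\varphi/M\}$. The second
is compact, since $m_j^*\ll s^j$. So it suffices to prove injectivity.

Regard the coefficient $y=(1-u)/m_1$ in $g$ as an independent variable, and let
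$(\dot W,\dot y)$ solve the linearized equation. Then
$\{H(2\dot W+\dot g')\}=0$. So $\sqrt{z^2+s^2}\,(2\dot W+\dot g')$ extends
holomorphically to $|z|<\rho$. It follows that $\dot W$ is the Cauchy transform
of a complex measure $\eta$ on $[-is,is]$, of mass zero and finite energy, and
that $2\int\log|z-z'|\,d\eta(z')+\dot g(z)$ is constant on this segment. With
$\hat\eta(t):=\int e^{-tz}d\eta$, we have
\[
 \dot g(z)=\dot yz+\int_{-1}^1\hat\eta(t)(e^{tz}-1)\frac{dt}{|t|},\qquad
 2\iint\log|z-z'|\,d\eta\,d\bar\eta=-\int_{\mathbb R}|\hat\eta(t)|^2\frac{dt}{|t|}.
\]
If $\dot y=0$, integrating against $\bar\eta$ gives
$\int_{|t|>1}|\hat\eta|^2dt/|t|=0$, and so $\eta=0$. Hence every solution is a
multiple of the $s$-derivative of the solution in lemma~\ref{lem:limit}. An
element of the kernel must also keep $ym_1=1-u$ fixed. Since $du/ds\neq0$, it is
zero.
\end{proof}

\subsection{The exact system}

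By Theorem~\ref{thm:arith} and Cauchy's estimate,
$\partial_j(\cR_k-\cR)\ll2^{-j}/L$ near the compact curve $m^*$. So the exact and
limiting maps $\cL$ differ there by $O(1/L)$ in $X_\rho$. By lemma~\ref{lem:inv}
and the holomorphic implicit function theorem, there is a locally unique solution
$\bar m(u)=m^*(u)+O(1/L)$, for $u$ in a fixed complex neighborhood of $[0,u_0]$.
The operator $\Lambda^{-1}$ is uniformly bounded.

The system is unchanged by conjugation, and by the exchange of $\alpha$ and
$\beta$. So $\bar m$ is real for real $u$, and its even entries vanish. We have
$\bar m(0)=0$, and $\partial_1\cR_k(0)=2$ gives $\xi_k'(0)=\frac12=\xi'(0)$. This
proves \eqref{eq:xik}, and with it the second fact of \S2.

The form \eqref{eq:HM} persists. Let $0<u\le u_0$. By \eqref{eq:H}, the function
$(\xi_kzH)^2$ is even, real, and holomorphic in $|z|<2$, with value $4\xi_k^2$ at
$0$. On $|z|\le1.7$ it is within $O(1/L)$ of its limiting version
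$(2\xi/s)^2(z^2+s^2)M^2$. By Rouch\'e's theorem it equals
$(z^2+s_k^2)\tilde M^2$, with $\tilde M=(2\xi/s)M+O(1/L)$. Setting $z=0$ gives
$s_k=s(1+O(1/L))$. So \eqref{eq:HM} holds with $s_k$ and
$M_k:=\tilde M/\tilde M(0)$.

The exact $g$ differs from \eqref{eq:g} by $O(1/L)$ on $|z|\le1.9$, and $f$ has
changed by $O(1/L)$. So the argument at \eqref{eq:Mn} applies to $M_k$ with an
error $O(s/L)$, and \eqref{eq:M} holds for $M_k$.

From now on $s,M,\xi,f,g,W$ refer to the exact solution. By \eqref{eq:xib},
\begin{equation}\label{eq:range}
 s^2\le2,\qquad s^2/3\le\xi\le0.67 .
\end{equation}

\section{The contour}\label{sec:contour}

It remains to prove \eqref{eq:apriori}.

\subsection{A curve through the saddle point}

For $|z|\le s$ put
\[
 \phi(z):=M(z)\sqrt{1+z^2/s^2},\qquad
 \psi(z):=z\exp\int_0^z(\phi(z')-1)\frac{dz'}{z'}.
\]
By \eqref{eq:M}, $\Re(z\psi'/\psi)=\Re\phi>0$ for $|z|<s$. So $\psi$ is univalent,
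and $|\psi|$ increases along rays. Let $\Omega:=\{z:|\psi(z)|<|\psi(is)|\}$. This
domain is symmetric in both axes.

\begin{lem}
The domain $\Omega$ lies in the ellipse $\frac94(\Re z)^2+(\Im z)^2\le s^2$.
\end{lem}

\begin{proof}
Let $\psi_0,\Omega_0$ correspond to $M=1$. Then $\Omega_0$ is a rotated and scaled
copy of the eye-shaped domain of \cite[\S10.20(ii)]{DLMF}. Its boundary is
\[
 (\Re z/s)^2=\tau^2-\tau\tanh\tau,\qquad(\Im z/s)^2=\tau\coth\tau-\tau^2,\qquad
 0\le\tau\le\tau_0,
\]
where $\tau_0=\coth\tau_0<1.2$. Comparing the partial fraction expansions of
$\tanh$ and $\coth$ term by term shows that $\frac94(\Re z/s)^2+(\Im z/s)^2$ is
convex in $\tau^2$. Its values at the ends are $1$ and $\frac94(\tau_0^2-1)<1$. So
$\Omega_0$ lies in the ellipse.

Along $\partial\Omega_0$ we have $d\log|\psi|=-\Im M\,d\arg\psi_0$. By
\eqref{eq:M}, $\Im M\ge0$ in the first quadrant. Hence $|\psi|\ge|\psi(is)|$ on
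$\partial\Omega_0$, and $\Omega\subset\Omega_0$.
\end{proof}

On the right half $\Gamma_+$ of $\partial\Omega$, the measure
$d\sigma:=\frac1\pi d\arg\psi=\phi\,dz/(\pi iz)$ is a probability measure. By
\eqref{eq:HM} its moments are the $\bar m_j$, so \eqref{eq:f} holds. Put
\[
 V(z):=\int\log|z-z'|\,d\sigma(z'),\qquad U(z):=2V(z)-2\log|z| .
\]
The average of $\sigma$ and its mirror image is the harmonic measure of $\Omega$
at $0$. Hence $U(is)=0$ and $\int\log|z|\,d\sigma=\log|\psi(is)|$. Also
$\Re g(is)=0$. So $U+\Re g=\Re\int_{is}^zH$, where $H$ is cut along $\Gamma_+$.
This function equals $-2\log|\psi/\psi(is)|$ in $\Omega$ and across the left half
of $\partial\Omega$.

At $\pm is$, the function $\int H$ is the $3/2$-th power of a local coordinate,
up to a constant. So $\Gamma_+$ continues analytically past its ends, into a
sector that adjoins the left half of $\partial\Omega$ and in which $U+\Re g<0$.
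Continue it a short way, and join the ends by an arc just outside that left half.
We obtain a smooth Jordan curve $\Gamma$ around $0$ with
\begin{equation}\label{eq:U}
 U+\Re g=0\ \text{ on }\Gamma_+,\qquad U+\Re g\le0\ \text{ on }\Gamma .
\end{equation}
We keep $\Gamma$ strictly inside the slightly larger ellipse
\[
 z=\varrho\Big(\zeta-\frac1{5\zeta}\Big),\qquad|\zeta|=1,\qquad\varrho^2:=0.7s^2 .
\]
Then $|z|<1.42$ and $\Re z<0.95$ on $\Gamma$. By \eqref{eq:M}, the functions
$M(sz)$ lie in a compact family. So the curves $\Gamma/s$ can be taken from a
compact family of smooth curves, and the constants below are uniform.

The Faber polynomials of the ellipse are $\zeta^j+(-5\zeta)^{-j}$. Let $\eta$ be a
real measure of mass zero on $\Gamma$, and let $\eta_j$ be the integral of the
$j$-th Faber polynomial against $\eta$. Put
\[
 Q(\eta):=\sum_{j\ge1}Q_j,\qquad
 Q_j:=\frac1j\Big(\frac{(\Re\eta_j)^2}{1+(-5)^{-j}}+\frac{(\Im\eta_j)^2}{1-(-5)^{-j}}\Big).
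\]
Let $E(\eta):=-\iint\log|z-z'|\,d\eta\,d\eta$. On the ellipse,
$|z-z'|=\varrho|\zeta-\zeta'||1+1/(5\zeta\zeta')|$. Expanding the logarithm shows
that $Q(\eta)$ is the energy of the balayage of $\eta$ onto the ellipse. So $E-Q$
is the Green energy, which is strictly positive. The form $Q$ has a smooth kernel
on $\Gamma$.

\begin{lem}\label{lem:szego}
Let $\eta:=\frac1k\sum\delta_{z_i}-\sigma$. For some $c>0$,
\[
 \frac1{k!(2\pi)^k}\int_{\Gamma^k}|\Delta(z)|^2\,
 e^{-2k\sum V(z_i)+N\int Vd\sigma}\,e^{(1+c)NQ(\eta)}\,|dz|\le C .
\]
\end{lem}

\begin{proof}
Parametrize $\Gamma$ smoothly by the circle, and write
$\log|z(\theta)-z(\theta')|=\log|e^{i\theta}-e^{i\theta'}|+\mathcal K(\theta,\theta')$.
The kernel $\mathcal K$ is smooth, and $\mathcal K(\theta,\theta)=\log|z'(\theta)|$.
Let $V_0,E_0$ be the potential of $\sigma$ and the energy, computed on the circle.
The left side equals $\int e^{NB(\eta)}d\mathbb P$, where
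$B:=\mathcal K+(1+c)Q$ and
\[
 d\mathbb P:=\frac{|\Delta(e^{i\theta})|^2}{k!(2\pi)^k}\,
 e^{-2k\sum V_0(\theta_i)+N\int V_0d\sigma}\,d\theta .
\]
For real $v\in H^{1/2}$, the $k\times k$ Toeplitz determinant of $e^v$ is at most
$\exp(k\hat v_0+\sum_{n\ge1}n|\hat v_n|^2)$. This is the strong Szeg\H o theorem
together with the monotonicity of the convergence in it \cite[Chs.~2 and 6]{S}.

Let $\mathbf y$ be the vector with entries $k\sqrt{2/n}\int\cos n\theta\,d\eta$ and
$k\sqrt{2/n}\int\sin n\theta\,d\eta$. Apply the inequality to $-2kV_0$ plus a
trigonometric polynomial. It gives
$\int e^{\langle a,\mathbf y\rangle}d\mathbb P\le e^{|a|^2/2}$ for real $a$.

We have $NE_0=\frac12|\mathbf y|^2$ and
$NB=\frac12\langle\mathbf B\mathbf y,\mathbf y\rangle$, with $\mathbf B$ of trace
class. The form $E_0-\mathcal K-Q=E-Q$ is strictly positive. By compactness, the
eigenvalues $\lambda_i$ of $\mathbf B$ stay uniformly below $1$ when $c$ is small.
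Truncate to finitely many Fourier modes and drop the negative eigenvalues. Write
each remaining factor $e^{\lambda_it^2/2}$ as a Gaussian average of linear
exponentials. This bounds the integral by
$\prod_{\lambda_i>0}(1-\lambda_i)^{-1/2}\le C$. The truncated kernels converge
uniformly, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:S}
Put $\mathcal E:=\int(U-V)\,d\sigma$. Then
$\mathcal E+\cR_k(\bar m)+(1-u)\log\xi=\cS_k(u)$.
\end{lem}

\begin{proof}
As $u$ varies, the point of $\Gamma_+$ with a given $\arg\psi$ moves with velocity
$v=-(z/\phi)\,\partial_u\log(\psi/\psi(is))$. This is holomorphic near the closed
arc, since $\phi$ and the last factor are both $\sqrt{z^2+s^2}$ times holomorphic
functions at the ends. As $H$ changes sign across $\Gamma_+$,
\[
 \frac{d\mathcal E}{du}=\Re\Big(\iint\frac{v(z)-v(z')}{z-z'}\,d\sigma\,d\sigma
 -2\int\frac vz\,d\sigma\Big)=-\Re\int vg'\,d\sigma .
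\]
The other two terms on the left side have derivative $\int vg'd\sigma-\log\xi$.
So the two sides have the same derivative. By \eqref{eq:U},
$\mathcal E=-\frac12\int g\,d\sigma-\log|\psi(is)|$. As $u\to0$, we have
$\int g\,d\sigma\to1$, $|\psi(is)|\sim2s/e$, and $\xi\sim s/2$. So the left side
tends to $\frac12-\log4$.
\end{proof}

\subsection{Making $m_1$ real}

For $\varphi$ holomorphic on the polydisc, $[\varphi]$ depends only on the part of
$\varphi(m(z))$ that is homogeneous of degree $N$, namely
\[
 \varphi_N(z)=\frac1{2\pi i}\oint_{|\lambda|=1}\varphi(m(\lambda z))\,\lambda^{-N-1}d\lambda .
\]
The form $\Xi:=\varphi_N\Delta^2\prod z_i^{-2k}dz$ is invariant under dilations.
Let $\iota\Xi$ be its contraction with $\sum z_i\,\partial/\partial z_i$. Then
$\iota\Xi$ is closed, and $\Xi=(dm_1/m_1)\wedge\iota\Xi$.

Choose a smooth function $\chi$ on $|z|\le2$ with $|\nabla\chi|\ll N^3$, equal to a
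branch of $\log z$ at distance at least $N^{-2}$ from $[0,\infty)$. By Stokes'
theorem,
\[
 \int_{\Gamma^k}\Xi=\int_{\Gamma^k}\big(\Xi-d\chi(m_1)\wedge\iota\Xi\big).
\]
The new integrand vanishes unless $m_1(z)$ is within $N^{-2}$ of $[0,\infty)$.
Therefore $[\varphi]=\int\varphi\,d\varpi$, where $\varpi$ is the image under
$(z,\lambda)\mapsto\lambda z$ of a measure carried by such $z$ and by
$|\lambda|=1$. That measure is bounded by
\begin{equation}\label{eq:varpi}
 \frac{k^C}{k!(2\pi)^k}\,|\Delta(z)|^2\prod_i|z_i|^{-2k}\,|dz|\,|d\lambda| .
\end{equation}

\subsection{The main inequality}

Let $\eta$ be as in lemma~\ref{lem:szego}. Expanding $e^{tz}$ in Faber polynomials
gives
\[
 S(t):=\int\sinh tz\,d\eta=\sum_{j\text{ odd}}\eta_je_j(t),\qquad
 T(t):=\int\cosh tz\,d\eta=\sum_{j\ge2\text{ even}}\eta_je_j(t),
\]
where
\[
 e_j(t)=\sum_{n\ge0}\frac{(-1/5)^n(\varrho t)^{j+2n}}{n!\,(n+j)!},\qquad
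 |e_j(t)|\le\frac{|\varrho t|^j}{j!}\,e^{0.28/(j+1)}\quad(|t|\le1).
\]
The change in $\cR$, less the linear term that \eqref{eq:U} will cancel, is
\[
 G:=\Re\Big(\cR(m(\lambda z))-\cR(\bar m)-2\int_0^1fS\,\frac{dt}t\Big).
\]
Here $\cR(m(\lambda z))=\int_0^\lambda(1-(f-S)^2+T^2)\,dt/t$. We regard $G$ and $Q$
as functions of $\lambda$ and the $\eta_j$.

\begin{lem}\label{lem:ineq}
Let $|\lambda|=1$ and $\omega:=|\lambda-1|^2$. Let the $\eta_j$ be complex numbers
such that $\delta:=\varrho\eta_1$ is real and $\mu:=\xi+\delta$ lies in $[0,0.95]$.
Then $G\le Q-cs\omega$.
\end{lem}

\begin{proof}
By \eqref{eq:f}, $f=1-\xi h$, where $h(t)=t-h_3t^3+h_5t^5-\cdots$ is the mean of
$\sin(t\theta)/\theta$ for the density proportional to
$M(i\theta)\sqrt{s^2-\theta^2}$. By \eqref{eq:M}, $M(i\theta)$ decreases with
$|\theta|$. So the even moments are at most those of the semicircle law, and
\[
 0\le h_{2n+1}\le\frac{(s^2/4)^n}{(2n+1)\,n!\,(n+1)!};\qquad
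 h_3\le\tfrac1{12},\quad h_5\le\tfrac1{240},\quad h_7\le\tfrac1{8064}.
\]
Put $F:=1-\mu h$, $S_3:=S-\delta h$, and $D:=\Re\int_1^\lambda F^2dt/t$. Expanding,
\begin{equation}\label{eq:G}
\begin{split}
 G={}&-D-\delta^2\int_0^1h^2\frac{dt}t+\Re\int_0^\lambda(T^2-S_3^2)\frac{dt}t\\
 &+2\Re\int_1^\lambda FS_3\frac{dt}t-2\delta\,\Re\int_0^1hS_3\frac{dt}t .
\end{split}
\end{equation}

\noindent{\bf The higher modes.} Let $Q_{\rm e}$ be the sum of the $Q_j$ over even
$j$, and $Q_{\rm o}$ the sum over odd $j\ge3$. We have $Q_1=\delta^2/(0.56s^2)$. For
$|t|\le1$, the Cauchy--Schwarz inequality and $s^2\le2$ give
\[
 |T(t)|^2\le1.3\,Q_{\rm e}|t|^4,\qquad
 |S(t)-\eta_1e_1(t)|^2\le0.134\,s^2Q_{\rm o}|t|^6 .
\]
The coefficients of $e_1/\varrho$ and $h$ have the same signs. Bounding each
difference by the larger term gives $|e_1(t)/\varrho-h(t)|\le0.0734\,s^2|t|^3$.
Hence
\[
 |S_3(t)|\le a|t|^3,\qquad\text{where }a^2:=0.1575\,s^2(Q_{\rm o}+0.46\,\delta^2).
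\]
Let $J$ be the infimum of $\int|F||t|^2|dt|$ over paths from $1$ to $\lambda$ in
the closed unit disc. We have $\int_0^1h^2dt/t\ge11/24$ and
$\int_0^1ht^2dt\le1/4$. So \eqref{eq:G} gives
\[
 G\le-D-\tfrac{11}{24}\delta^2+Q_{\rm e}+\tfrac16a^2+2a\big(J+\tfrac14|\delta|\big).
\]
Put $K:=s^2/6\le1/3$, and note that $1/(0.1575s^2)-1/6\ge1/K$. Minimizing over $a$,
we find
\begin{equation}\label{eq:red}
 Q-G\ge1.7\,\delta^2/s^2+D-KJ^2-\tfrac12KJ|\delta| .
\end{equation}

\noindent{\bf A lower bound for $D$.} Put $F_1:=F(1)$, so that
$1-\mu\le F_1\le1-\frac{11}{12}\mu$. By symmetry we may assume $\Im\lambda\ge0$.
Let $t=e^{i\vartheta}$, $0\le\vartheta\le\pi$, and $v=1-\cos\vartheta$. Since
$s<\pi/2$, for $|\theta|\le s$ we have
\[
 \Im\frac{\sin t\theta}\theta
 =\cos(\theta\cos\vartheta)\frac{\sinh(\theta\sin\vartheta)}\theta
 \ge\big(1-\tfrac12\theta^2\big)\sin\vartheta .
\]
So $\Im h(t)\ge\frac34\sin\vartheta$. From $1-\cos3\vartheta=v(3-2v)^2$ and
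$0\le1-\cos j\vartheta\le j^2v$ we get $h(1)-\Re h(t)\ge v(0.24+v-v^2/3)$. Now
\[
 D=\int_0^{\arg\lambda}2\mu\,\Im h\,\big(F_1+\mu(h(1)-\Re h)\big)\,d\vartheta .
\]
Integrating up to $v=\omega/2\le2$ gives
\begin{equation}\label{eq:D}
 D\ge\tfrac34\mu\omega B_1,\qquad B_1:=F_1+\mu\big(0.06\,\omega+\omega^2/24\big).
\end{equation}

\noindent{\bf Upper bounds for $J$.} The path along two radii gives
\[
 J\le\tfrac23+2\mu(h_3/6+h_7/10+\cdots)\le0.7 .
\]
On the unit disc, $|1-h_3(1+t+t^2)|^2\le1+\frac1{44}$. Hence
$|h(1)-h(t)|\le1.04|1-t|$. On the chord $t=1+\tau(\lambda-1)$ we have
$|t|^2=1-\tau(1-\tau)\omega$. The chord therefore gives
\[
 J\le\sqrt\omega\,(1-\omega/6)\big(F_1+0.52\,\mu\sqrt\omega\big).
\]
Square this. For $0\le\omega\le4$ we have $1.04\sqrt\omega(1-\omega/6)^2\le0.73$ and
$\omega(1-\omega/6)^2\le\omega-\frac29\omega^2$. Therefore
\begin{equation}\label{eq:J}
 J^2\le\omega B_2,\qquad
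 B_2:=F_1(1-0.18\mu)+0.271\mu^2\big(\omega-\tfrac29\omega^2\big).
\end{equation}
If $\mu\le0.67$, then $0.271\mu(\omega-\frac29\omega^2)-0.06\,\omega-\omega^2/24$ is
at most $0.046$, which is less than $0.18F_1$. So $B_2\le B_1$. If
$0.67\le\mu\le0.95$, then
\[
 2.1\mu B_1-B_2\ge(1-\mu)(2.28\mu-1)+\mu^2(0.147\omega^2-0.145\omega)\ge0.058-0.036>0 .
\]
By \eqref{eq:D} and \eqref{eq:J}, we conclude that
\begin{equation}\label{eq:DJ}
 D\ge\tfrac34\mu J^2\quad(\mu\le0.67),\qquad D\ge\tfrac5{14}J^2\quad(\mu\ge0.67).
\end{equation}

\noindent{\bf Conclusion.} Set aside $0.01(D+\delta^2/s^2)$ from the right side of
\eqref{eq:red}. We show that the rest is non-negative.

Suppose $\delta\le0$. By \eqref{eq:range}, $s^2/3-|\delta|\le\mu\le0.67$. By
\eqref{eq:DJ} and $J\le0.7$, the rest is at least
\[
 1.69\,\delta^2/s^2+0.08\,s^2J^2-0.7J|\delta| .
\]
This is non-negative, since $0.7^2<4\cdot1.69\cdot0.08$.

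Suppose $\delta>0$. Then $\mu\ge2K$, and \eqref{eq:DJ} gives
$D\ge\frac{15}{14}KJ^2$. The rest is at least
$0.84\,\delta^2+0.06KJ^2-\frac12KJ\delta$. This is non-negative, since $K\le1/3$.

Thus $Q-G\gg D+\delta^2/s^2$. If $\mu\ge\xi/2$, then $D\gg s\omega$ by \eqref{eq:D}
and $\xi\asymp s$. Otherwise $\delta^2/s^2\gg1$.
\end{proof}

\subsection{Proof of the upper bound}

Let $\ell$ be the derivative of $\cR_k-\cR$ at $\bar m$. It is a linear form on
$X_2$ with real coefficients and norm $O(1/L)$. For bounded $m$,
Theorem~\ref{thm:arith} gives
\begin{equation}\label{eq:sharp}
 \frac{\log\bR^\sharp(m)}N\le\cR_k(\bar m)+\Re\big(\cR(m)-\cR(\bar m)+\ell(m-\bar m)\big)
 +O\Big(\frac{\|m-\bar m\|_2^2}L+\frac1N\Big).
\end{equation}
Near $\bar m$ this is Taylor's theorem, and elsewhere it follows from the upper
bound for $|\bR|$.

Take $(z,\lambda)$ in the support of the measure bounded by \eqref{eq:varpi}, and
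let $m=m(\lambda z)$. Expanding $z^j$ in Faber polynomials gives
$\|m(z)-\bar m\|_{3/2}\ll s\sqrt Q$. Since $\bar m$ is real and
$\|\bar m\|_{3/2}\ll s$, it follows that
\[
 \|m-\bar m\|_{3/2}^2\ll Q+s\omega,\qquad\Re\,\ell(m-m(z))\ll(Q+s\omega)/L .
\]
By \eqref{eq:U} and the definition of $g$,
\begin{equation}\label{eq:lin}
 \int U\,d\eta\le-\Re\Big(\frac{1-u}\xi\,(m_1(z)-\xi)+2\int_0^1fS\,\frac{dt}t
 +\ell(m(z)-\bar m)\Big).
\end{equation}
Recall that $m_1(z)$ is within $N^{-2}$ of $[0,0.95]$, and that
$s\asymp\xi\asymp u\ge1/N$. Hence $(|m_1|-\Re m_1(z))/\xi\ll1/N$. Also, changing
$\eta_1$ by $O(1/N)$ makes lemma~\ref{lem:ineq} applicable. So
$G\le Q-cs\omega+O(1/N)$.

Write $\prod|z_i|^{-2k}=e^{-2k\sum V(z_i)}\,e^{N\int U\,d(\sigma+\eta)}$, and combine
\eqref{eq:sharp}, \eqref{eq:lin}, and lemma~\ref{lem:S}. The linear terms cancel.
If $c'$ denotes the constant in the exponent of \eqref{eq:apriori}, then the
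product of its integrand and the density \eqref{eq:varpi} is at most
\[
 k^Ce^{N\cS_k(u)}\,\frac{|\Delta(z)|^2}{k!(2\pi)^k}\,e^{-2k\sum V(z_i)+N\int Vd\sigma}
 \exp\Big(N\big(Q-cs\omega+O(c'+1/L)(Q+s\omega)\big)\Big).
\]
For $c'$ small and $k$ large, lemma~\ref{lem:szego} bounds the integral of this by
$k^Ce^{N\cS_k(u)}$. This proves \eqref{eq:apriori}, and completes the proof of the
main theorem. \qed

\end{document}
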